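\documentclass[twoside,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[theo]{\bf Remark}
\newtheorem{exam}[theo]{\bf Example}
\newtheorem{defi}[theo]{\bf Definition}

\newcommand{\F}{\mathbb F}
\newcommand{\D}{\mathcal D}
\DeclareMathOperator{\Aut}{Aut}

\title{Automorphisms of dessins d'enfants with a given uniform passport}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{14H57, 20H10, 30F10, 20C30}

\begin{document}

\begin{abstract}
Ohnishi has recently asked how much symmetry occurs among the dessins d'enfants which share a uniform passport of genus at least two. We show that such a passport is realised by a non-regular dessin with a non-trivial automorphism if and only if it is not of the form $(\ell^m;\ell^m;\ell m)$ with $\ell$ prime and $m<\ell$. This proves Ohnishi's conjectures on the existence of such dessins. We also show that all but finitely many of these passports are realised by a dessin with trivial automorphism group. In fact, as the genus grows, almost all dessins with any one uniform passport have alternating or symmetric monodromy group.
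\end{abstract}

\maketitle

\section{Introduction}

By Belyi's theorem~\cite{Belyi}, the compact Riemann surfaces defined over $\overline{\mathbb Q}$ are the finite coverings of the sphere with no branching outside $0$, $1$ and $\infty$. Such a covering, of degree $n$, is described by a bipartite map $\D$ with $n$ edges, its \emph{dessin d'enfant}. The degrees of the white vertices, black vertices and faces form the \emph{passport} of $\D$. The covering transformations form the group $\Aut(\D)$, whose order divides $n$. The dessin is \emph{regular} if $|\Aut(\D)|=n$. We will call it \emph{asymmetric} if $|\Aut(\D)|=1$, and \emph{intermediate} in the remaining cases. This division is invariant under Galois conjugation, and it has an arithmetic significance: only an intermediate dessin can fail to be defined over its field of moduli.

A natural problem is to decide which of these three kinds of dessin occur with a given passport. Regular dessins have \emph{uniform} passports, that is, passports of the form
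\[
\Pi=(a^p;b^q;c^r),\qquad ap=bq=cr=n,\qquad n-p-q-r=2g-2,
\]
where the integer $g$ is the genus. For $g\ge2$ the dessins with passport $\Pi$ correspond to the torsion-free subgroups of index $n$ in a hyperbolic triangle group. A theorem of Edmonds, Ewing and Kulkarni~\cite{EEK} says that such subgroups always exist, and the problem is to control their normalisers.

In~\cite{O1} Ohnishi described the situation in genus $0$ and $1$, and made conjectures on the existence of asymmetric and intermediate dessins for $g\ge2$. In~\cite{O2} it is shown that $(n;n;n)$ is realised by an intermediate dessin if and only if $n$ is composite, and that $(\ell^m;\ell^m;\ell m)$ is not when $m<\ell$ are primes. The revised conjecture~\cite[Table~2]{O2} is that intermediate dessins exist for all passports of genus $g\ge 2$ in the three families
\[
(n;b^q;n),\ q\ge2;\qquad (a^p;b^q;n),\ q>p\ge2;\qquad (a^p;b^q;c^r),\ p,q,r\ge2.
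\]
Our first main result proves this, and also decides the remaining family $(b^q;b^q;n)$.

\begin{theo}\label{main}
A uniform passport of genus $g\ge2$ is realised by an intermediate dessin if and only if it is not, up to the order of its three entries, of the form
\[
(\ell^m;\ell^m;\ell m)\qquad\text{with $\ell$ prime and }1\le m<\ell .
\]
\end{theo}

The proof has two parts. In Section~\ref{sec:sym} we find all the passports which admit a dessin with a non-trivial automorphism. In Section~\ref{sec:reg} we show that a regular dessin of composite degree can always be replaced with an intermediate one, by regarding it as a cyclic covering of a smaller dessin and varying that covering.

For asymmetric dessins, Ohnishi has proved existence for all uniform passports of genus $g\ge2$ with a single face~\cite{O1,O2,O3}, and has shown that the passport $(8^2;2^8;4^4)$ of genus $2$ has no asymmetric dessin~\cite{O2}. The case $p,q,r\ge2$ is posed as a problem in~\cite{O2}, together with that of finding how automorphism groups are distributed as the genus grows. In our final section we will prove the following.

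\begin{theo}\label{count}
There are absolute constants $C$ and $g_0$ such that every uniform passport $\Pi=(a^p;b^q;c^r)$ of genus $g\ge g_0$ has the following properties.
\begin{enumerate}
\item The number of dessins with passport $\Pi$ is
\[
\bigl(2+O(g^{-1/42})\bigr)\,\frac{n!}{a^p\,b^q\,c^r\,p!\,q!\,r!},
\]
with an absolute implied constant, and it is at least $(g/C)^{2g}$.
\item At most $(Cg)^g$ of these dessins have a non-trivial automorphism.
\item The proportion of them whose monodromy group is neither $A_n$ nor $S_n$ is at most $2^{-g/5}$.
\end{enumerate}
\end{theo}

Since each genus $g\ge 2$ has only finitely many uniform passports, we deduce:

\begin{coro}\label{finite}
All but finitely many uniform passports of genus $g\ge2$ are realised by an asymmetric dessin.
\end{coro}

Unlike Theorem~\ref{main}, this is not a complete classification: we do not compute $g_0$ or list the exceptions. The method of proof of Theorem~\ref{count} is the one developed for a fixed Fuchsian group by M\"uller and Schlage-Puchta~\cite{MSP} and by Liebeck and Shalev~\cite{LS}. Corollary~\ref{finite} requires estimates which do not depend on $a$, $b$ and $c$, and for these we also rely on the work of Belolipetsky, Gelander, Lubotzky and Shalev~\cite{BGLS}.

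\section{Preliminaries and notations}\label{sec:pre}

We refer to~\cite{JW} for the basic theory of dessins, which we always count up to isomorphism. A dessin with $n$ edges is given by three permutations with product $1$ generating a transitive subgroup of $S_n$, the \emph{monodromy group}. Their cycle types form the passport, and their centraliser is the automorphism group. Permuting the roles of $0$, $1$ and $\infty$ changes neither group, so the order of the entries of a passport is irrelevant here.

All Fuchsian groups will be cocompact. A group $\Gamma$ of signature $(h;m_1,\dots,m_s)$ has the presentation
\[
\Bigl\langle \alpha_1,\beta_1,\dots,\alpha_h,\beta_h,x_1,\dots,x_s \Bigm| x_j^{m_j}=1,\ \prod_{i=1}^h[\alpha_i,\beta_i]\,x_1\cdots x_s=1\Bigr\rangle ,
\]
where $x_j$ is a rotation of the hyperbolic plane $\mathbb H$ through $2\pi/m_j$. The \emph{periods} $m_j\ge2$ may be listed in any order; they correspond to the cone points of the surface $\mathbb H/\Gamma$, which has genus $h$. The number
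\[
\mu(\Gamma)=2h-2+\sum_{j=1}^s\Bigl(1-\frac1{m_j}\Bigr)
\]
is at least $1/42$, and a subgroup $\Gamma'$ of index $d$ has $\mu(\Gamma')=d\mu(\Gamma)$. We will often use Singerman's rule~\cite{Si}: in the action of $\Gamma$ on the cosets of $\Gamma'$, each cycle of $x_j$ of length $k<m_j$ contributes one period $m_j/k$ to $\Gamma'$, and $\Gamma'$ has no other periods.

From now on $\Pi=(a^p;b^q;c^r)$ is a uniform passport of degree $n$ and genus $g\ge2$, and
\[
\Delta=\langle x,y,z\mid x^a=y^b=z^c=xyz=1\rangle
\]
is the Fuchsian group of signature $(0;a,b,c)$. Thus $n\mu(\Delta)=2g-2$. The dessins with passport $\Pi$ correspond bijectively to the conjugacy classes of torsion-free subgroups $K$ of index $n$ in $\Delta$, and the automorphism group of such a dessin is $N_\Delta(K)/K$.

Call a positive integer $d$ \emph{admissible} for $\Gamma$ if every period divides $d$ and the integer $d\mu(\Gamma)$ is even. For instance, $n$ is admissible for $\Delta$. If $d$ is even and divisible by all the periods, then
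\begin{equation}\label{parity}
d\mu(\Gamma)\equiv\sum_{j=1}^s\frac d{m_j}\pmod 2 .
\end{equation}

\begin{theo}[Edmonds, Ewing and Kulkarni \cite{EEK}]\label{eek}
A cocompact Fuchsian group $\Gamma$ has a torsion-free subgroup of index $d$ if and only if $d$ is admissible for $\Gamma$.
\end{theo}

The \emph{defect} $\delta(\lambda)$ of a partition $\lambda$ of $N$ is $N$ minus the number of its parts.

\begin{theo}[Edmonds, Kulkarni and Stong {\cite[Proposition 5.2]{EKS}}]\label{eks}
Let $\lambda$ and $\nu$ be partitions of $N$ such that $\delta(\lambda)+\delta(\nu)-(N-1)$ is even and non-negative. Then there are permutations of cycle types $\lambda$ and $\nu$ whose product is an $N$-cycle.
\end{theo}

We will apply this to partitions $\lambda=(u^k,1^i)$ of $N=ku+i$, for which $\delta(\lambda)=k(u-1)$ and hence
\begin{equation}\label{defect}
2\delta(\lambda)-(N-1)=(k-1)(u-2)+(u-1-i).
\end{equation}

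Finally, let $\ell$ be a prime and suppose that $\Gamma$ has $s\ge0$ periods, all equal to $\ell$. We write its signature as $(h;\ell^s)$. A homomorphism $v:\Gamma\to\F_\ell$ is given by arbitrary values on the $\alpha_i$ and $\beta_i$, and by values on the $x_j$ with sum $0$. We call $v$ a \emph{smooth character} if $v\ne0$ and $v(x_j)\ne0$ for all $j$; equivalently, $\ker v$ is torsion-free and has index $\ell$. For odd $\ell$ a smooth character exists if and only if $s\ne1$. For $\ell=2$ one exists if and only if $s$ is even.

\section{Uniform dessins with a non-trivial automorphism}\label{sec:sym}

We will pass to subgroups of prime index, one after another, arranging that the last of them is normal in its predecessor. The only danger is that of arriving at a group with a single period, which has no smooth character. The following definition anticipates it.

\begin{defi}
Let $d>1$ be admissible for $\Gamma$, and let $\ell$ be the least prime dividing $d$. The pair $(\Gamma,d)$ is \emph{obstructed} if exactly one period of $\Gamma$ is divisible by $\ell$, and this period is equal to $d$.
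\end{defi}

If $d$ is even then $(\Gamma,d)$ is never obstructed, since otherwise the sum in~\eqref{parity} would have exactly one odd term.

\begin{prop}\label{descent}
Let $d>1$ be admissible for $\Gamma$, and suppose that $(\Gamma,d)$ is not obstructed. Then $\Gamma$ has a torsion-free subgroup $K$ of index $d$ with $N_\Gamma(K)\ne K$.
\end{prop}

\begin{proof}
We use induction on $d$. Suppose first that $d/u$ is admissible for $\Gamma$, for some prime $u$ dividing $d$. By Theorem~\ref{eek} there is a surface group of index $d/u$ in $\Gamma$, and we can take $K$ to be any normal subgroup of index $u$ in it. We may therefore assume that there is no such prime $u$.

Let $\ell$ and $P$ be the least and the greatest prime factors of $d$. If $d=\ell$ then $\Gamma$ has signature $(h;\ell^s)$. Here $s\ne1$ because the pair is not obstructed, and $s$ is even if $\ell=2$ by~\eqref{parity}. So we can take $K$ to be the kernel of a smooth character.

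Now let $d$ be composite, so that $\ell$ is also the least prime factor of $d/P$. It is enough to find a subgroup $\Gamma'$ of index $P$ such that $d/P$ is admissible for $\Gamma'$ and $(\Gamma',d/P)$ is not obstructed.

Call $m_j$ and $x_j$ \emph{critical} if $m_j$ does not divide $d/P$, and let $t$ be the number of critical periods. A critical period is divisible by $P$. Suppose that $\Gamma$ acts transitively on $P$ points, with every critical $x_j$ acting as a $P$-cycle, and let $\Gamma'$ be the stabiliser of a point. By Singerman's rule all its periods divide $d/P$. Since $(d/P)\mu(\Gamma')=d\mu(\Gamma)$, the number $d/P$ is admissible for $\Gamma'$. We will construct such an action and check that $(\Gamma',d/P)$ is not obstructed. Generators which are not mentioned are to act trivially.

\medskip\noindent
1) (\emph{The case $P=2$.}) Here $d$ is a power of $2$, the critical periods are those equal to $d$, and $t$ is even by~\eqref{parity}. If $t>0$ we let each critical generator transpose two points. If $t=0$ then any subgroup of index $2$ will do. One exists, because either $h\ge1$ or there are at least three periods, all even. As $d/2$ is even, the new pair is not obstructed.

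\medskip
In the remaining cases $P$ is odd. Then $t\ge1$: otherwise $(d/P)\mu(\Gamma)$ would be an integer with the same parity as $d\mu(\Gamma)$, and $d/P$ would be admissible for $\Gamma$. Let $\sigma$ be a $P$-cycle.

\medskip\noindent
2) (\emph{The case $t\ge2$ or $h\ge1$.}) If $t\ge2$, send the critical generators to non-identity powers of $\sigma$ with product $1$. If $t=1$ and $h\ge1$, send the critical generator to $\sigma^{-1}$, and send $\alpha_1,\beta_1$ to permutations with commutator $\sigma$; these exist since $\sigma$ is conjugate to $\sigma^2$ in $S_P$.

Each non-critical period now appears $P$ times in $\Gamma'$, and each critical period $m_j$ is replaced with $m_j/P$, which is omitted if it equals $1$. For critical $m_j$, the prime $\ell$ divides $m_j$ if and only if it divides $m_j/P$. This is clear if $\ell\ne P$, while if $\ell=P$ then $m_j=d$ is a proper power of $\ell$. It follows that if $(\Gamma',d/P)$ were obstructed then $(\Gamma,d)$ would be.

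\medskip\noindent
3) (\emph{The case $t=1$ and $h=0$.}) Here $s\ge3$. Number the periods so that $m_1$ is critical, and so that $\ell$ divides $m_2$ if it divides any non-critical period. We use the first of the following constructions which applies.

(a) If $P$ divides $m_3$, send $x_1$ to $\sigma$ and $x_3$ to $\sigma^{-1}$.

(b) If $m_2$ is a power of $P$, send $x_1$ to $\sigma$ and $x_2$ to $\sigma^{-1}$.

(c) Otherwise the least prime factors $u_2$ and $u_3$ of $m_2$ and $m_3$ are smaller than $P$. For $j=2,3$ we send $x_j$ to a product of $k_j$ disjoint $u_j$-cycles, of defect $\delta_j=k_j(u_j-1)$. By Theorem~\ref{eks}, we can arrange that $x_1$ acts as a $P$-cycle provided that $\delta_2+\delta_3$ is even and at least $P-1$.

Start with $k_j=\lfloor P/u_j\rfloor$, so that $\delta_j\ge(P-1)/2$ by~\eqref{defect}. If $\delta_2+\delta_3$ is odd then some $u_j$ equals $2$, and we decrease that $k_j$ by $1$. We make one further adjustment: if $2<u_2<u_3$ and $P=ku_2+1$, we take $k_2=k-1$ instead of $k$. This preserves the parity, and the required inequality becomes
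\[
\delta_3\ge k+u_2-1 .
\]
Now $k$ is even. If $k=2$ the inequality holds because $\delta_3\ge u_3-1\ge u_2+1$. If $k\ge4$ it holds because $\delta_3\ge ku_2/2$ and $(k-2)(u_2-2)\ge2$. As a result, $x_2$ has at least two fixed points whenever $2<u_2<u_3$.

Suppose that $(\Gamma',d/P)$ is obstructed, so that $\ell$ is odd. If $\ell=P$ then all the periods are powers of $\ell$ and construction (a) was used. Then $x_2$ contributes $P$ periods divisible by $\ell$ to $\Gamma'$, a contradiction. Hence $\ell<P$.

Every permutation of $P$ points has a cycle of length prime to $\ell$, so every period of $\Gamma$ divisible by $\ell$ contributes at least one such period to $\Gamma'$. The other periods contribute none. Thus exactly one period $m_j$ of $\Gamma$ is divisible by $\ell$. We have $j=1$ or $2$ by the choice of numbering, and $m_j<d$ since $(\Gamma,d)$ is not obstructed.

If $j=1$, the period of $\Gamma'$ divisible by $\ell$ is $m_1/P<d/P$, a contradiction. If $j=2$, then $m_2$ is not a power of $P$, so we used either (a), or (c) with $u_2=\ell<u_3$. In both cases $x_2$ has at least two fixed points. So $\Gamma'$ has two periods equal to $m_2$, again a contradiction.
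\end{proof}

\begin{exam}\label{hurwitz}
For the passport $(2^{42};3^{28};7^{12})$ of genus $2$, the construction can be carried out through subgroups of successive indices $7$, $3$ and $2$ with signatures
\[
(0;2,3,7),\quad (0;2,2,2,3),\quad (0;2^5),\quad (1;2^2).
\]
The kernel of a smooth character of the last group gives a dessin with $84$ edges and an automorphism of order $2$.
\end{exam}

If $(\Delta,n)$ is obstructed then the least prime dividing $n$ is of no use, but another prime may be.

\begin{theo}\label{nontrivial}
A uniform passport of genus $g\ge2$ is realised by a dessin with a non-trivial automorphism if and only if it is not, up to order, of the form $(\ell^m;\ell^m;\ell m)$ with $\ell$ prime and $1<m<\ell$.
\end{theo}

\begin{proof}
Suppose that $\Pi$ has the stated form, and that a dessin with this passport has an automorphism of prime order $u$. It fixes the centre of the only face. If $u\ne\ell$ it fixes no vertex, so it has exactly one fixed point. This is impossible, since a group of signature $(h;u)$ has no smooth character. If $u=\ell$ it fixes every vertex, because there are fewer than $\ell$ of each colour. The quotient dessin then has $m>1$ edges and all its vertices have degree $1$, which contradicts its connectedness.

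Now suppose that $\Pi$ does not have this form. By Proposition~\ref{descent} we may assume that $(\Delta,n)$ is obstructed. After reordering, $c=n$ is odd, and the least prime factor $\ell_0$ of $n$ does not divide $ab$. Let $\ell>\ell_0$ be the least prime factor of $ab$, and put $m=n/\ell$, an odd multiple of $\ell_0$. For $f\in\{a,b\}$ define a partition $\lambda_f$ of $m$ as follows.
\begin{itemize}
\item If $f\ne\ell$, all the parts of $\lambda_f$ are equal to $f'=f/\gcd(f,\ell)$. Note that $f'$ divides $m$ and that $f'\ge\ell$.
\item If $f=\ell$, then $\lambda_f=(\ell^k,1^i)$, where $m=k\ell+i$ and $1\le i\le\ell$.
\end{itemize}
We have $m\ge\ell$: this is our hypothesis if $a=b=\ell$, and otherwise it follows from $f'\mid m$. Since $\ell_0$ divides $m$, in fact $m>\ell$, so $k\ge1$.

Each defect $\delta(\lambda_f)$ is even, since all the parts are odd. It is also at least $(m-1)/2$. This is clear for $f\ne\ell$. For $f=\ell$ it follows from~\eqref{defect}, once we note that $i=\ell$ forces $k\ge2$ because $m$ is odd.

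By Theorem~\ref{eks}, $\Delta$ has an action on $m$ points in which $x$, $y$ and $z$ have cycle types $\lambda_a$, $\lambda_b$ and $(m)$. All the periods of the stabiliser of a point are equal to $\ell$. One of them comes from $z$, and at least one comes from $x$ or $y$, since $\ell$ divides $ab$. As $\ell$ is odd the stabiliser has a smooth character, and its kernel gives the required dessin.
\end{proof}

\begin{exam}
The smallest exception with $m$ composite is $(11^9;11^9;99)$, of genus $41$. Every dessin with this passport is asymmetric.
\end{exam}

\section{From regular to intermediate dessins}\label{sec:reg}

The dessin provided by Theorem~\ref{nontrivial} may be regular. However, different smooth characters of the same subgroup give dessins with the same passport, and these are rarely all regular.

\begin{lemm}\label{vary}
Let $\ell$ be a prime, and let $\Gamma$ be a proper subgroup of index $n/\ell$ in $\Delta$, of signature $(h;\ell^s)$, which has a smooth character. If $(\ell,h)\ne(2,0)$, then some smooth character of $\Gamma$ has a kernel which is not normal in $\Delta$. In particular, $\Pi$ is realised by an intermediate dessin.
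\end{lemm}

\begin{proof}
Put $Y=\mathbb H/\Gamma$ and $V=\mathrm{Hom}(\Gamma,\F_\ell)$. The homomorphisms vanishing on all the $x_j$ form a subspace $U=H^1(Y,\F_\ell)$ of dimension $2h$.

We first note that there are two non-proportional smooth characters. If $h\ge1$ we can take $v$ and $v+v'$, where $v$ is smooth and $v'\in U$ is not a multiple of $v$. If $h=0$ then $\ell$ is odd, and $\mu(\Gamma)>0$ gives $s\ge3$ and $(\ell,s)\ne(3,3)$. In this case we identify $v$ with the vector $(v(x_1),\dots,v(x_s))$ and put
\[
w=(1,-1,\dots,1,-1)\quad\text{or}\quad w=(1,1,-2,1,-1,\dots,1,-1),
\]
as $s$ is even or odd. This vector has a repeated entry, it is not constant, and all its rearrangements are smooth. Two rearrangements beginning with $(\xi,\xi,\eta)$ and $(\xi,\eta,\xi)$, where $\xi\ne\eta$, are not proportional.

Suppose that the kernels of all the smooth characters are normal in $\Delta$. Two distinct kernels generate $\Gamma$, so $\Gamma$ is normal too. The group $Q=\Delta/\Gamma\ne1$ acts faithfully on $Y$. It also acts on $V$ by conjugation, and every smooth character is an eigenvector of every element of $Q$.

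\medskip\noindent
1) (\emph{The case $h\ge1$.}) Each $\gamma\in Q$ acts on $U$ as a scalar. If $s=0$ this is because every non-zero vector is smooth. If $s>0$, fix a smooth character $v$. The vectors $v+v'$ with $v'\in U$ are all smooth, and they have the same non-zero image in $V/U$. They therefore have the same eigenvalue, and the claim follows by subtraction.

The scalar is $\pm1$, since $\gamma$ preserves the cup product. Hence the matrix of $\gamma^2$ on $H^1(Y,\mathbb Z)$ is congruent to the identity modulo $\ell$ if $\ell$ is odd, and modulo $4$ if $\ell=2$. By Minkowski's lemma, an integer matrix of finite order congruent to the identity modulo an integer greater than $2$ is the identity. So $\gamma^2$ acts trivially on $H^1(Y,\mathbb Z)$.

Since $h\ge1$, the Riemann--Hurwitz formula for $Y\to Y/Q$ shows that the image $\gamma$ of one of $x$, $y$, $z$ has order at least $3$. Then $\gamma^2$ is a non-trivial automorphism of $Y$ with a fixed point. But by the Lefschetz formula its number of fixed points is $2-2h\le0$, a contradiction.

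\medskip\noindent
2) (\emph{The case $h=0$.}) The group $Q$ permutes the $s$ cone points of the sphere $Y$. Since conjugation preserves angles of rotation, $Q$ acts on $V$ by the corresponding permutations of coordinates.

Suppose that some $\gamma\ne1$ in $Q$ fixes a cone point. Looking at that coordinate, we see that $\gamma$ has eigenvalue $1$ on every smooth character. As $s\ge3$, it also moves some cone point to another. A rearrangement of $w$ with different entries at these two points gives a contradiction.

Otherwise $Q$ acts freely on the cone points. These lie over $\{0,1,\infty\}$, so one of $x$, $y$, $z$ has trivial image in $Q$. Then $Q$ is cyclic, and $Y\to Y/Q$ is totally ramified over the other two values. The cone points therefore form a single fibre, which a generator $\gamma$ of $Q$ permutes in one cycle. Rearrange $w$ so that it has equal entries at two consecutive points of this cycle. Its eigenvalue under $\gamma$ is then $1$, so it is constant, again a contradiction.

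\medskip
For the last assertion, a kernel $K$ which is not normal in $\Delta$ is torsion-free of index $n$ and satisfies $K<\Gamma\le N_\Delta(K)<\Delta$.
\end{proof}

For instance, the lemma applies to the group of signature $(1;2^2)$ in Example~\ref{hurwitz}.

\begin{prop}\label{regular}
If $\Pi$ is realised by a regular dessin and $n$ is composite, then $\Pi$ is realised by an intermediate dessin.
\end{prop}

\begin{proof}
Let $K$ be a torsion-free normal subgroup of index $n$ in $\Delta$, and let $G=\Delta/K$. For any subgroup $H$ of $G$ of prime order $\ell$, the inverse image of $H$ is a proper subgroup of $\Delta$. It has signature $(h;\ell^s)$ for some $h$ and $s$, and it has a smooth character with kernel $K$.

By Lemma~\ref{vary} we may assume that $(\ell,h)=(2,0)$ for every such $H$. Then each $H$ is generated by a hyperelliptic involution of $\mathbb H/K$, and a surface of genus $g\ge2$ has at most one of these. Thus $G$ is a $2$-group with a unique subgroup $H$ of order $2$, so it is cyclic or generalised quaternion.

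If $G$ is cyclic, then two of $x$, $y$, $z$ map to generators of $G$. The non-trivial cyclic group $G/H$ acts on a sphere, with just two branch values, so the third maps into $H$. Hence $(a,b,c)=(2,n,n)$ up to order, and $n=4g\ge8$. Let $G_1$ be cyclic of order $n/2$, generated by $\tau$. The triple $(\tau^{n/4},\tau,\tau^{-1-n/4})$ has product $1$ and orders $(2,n/2,n/2)$.

If $G$ is generalised quaternion, of order $n\ge8$, then its generating triples with product $1$ consist of two elements of order $4$ and a generator of a cyclic subgroup of index $2$. Hence $(a,b,c)=(4,4,n/2)$ up to order. Let $G_1$ be generalised quaternion of order $n/2$, or cyclic of order $4$ if $n=8$. It has a generating triple with product $1$ and orders $(4,4,n/4)$.

In either case the triple defines an epimorphism $\Delta\to G_1$. By Singerman's rule its kernel $\Gamma$, of index $n/2$, has signature $(h;2^2)$ for some $h$. So $\Gamma$ has a smooth character, and $h\ge1$ since $\mu(\Gamma)=2h-1$ is positive. Lemma~\ref{vary} now applies.
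\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If $n$ is a prime $\ell$ then $\Pi=(\ell;\ell;\ell)$, and there is no intermediate dessin because $|\Aut(\D)|$ divides $n$. This is the exception with $m=1$. If $n$ is composite, Proposition~\ref{regular} shows that $\Pi$ is realised by an intermediate dessin if and only if it is realised by a dessin with a non-trivial automorphism. The result therefore follows from Theorem~\ref{nontrivial}.
\end{proof}

\section{Proof of Theorem~\ref{count}}\label{sec:count}

In this last section all constants are absolute unless otherwise stated. We write $\mu=\mu(\Delta)$, so that
\[
\mu\ge\frac1{42},\qquad \mu n=2g-2,\qquad 2g<n<84g .
\]
We denote by $\chi_\lambda$ the irreducible character of a symmetric group indexed by a partition $\lambda$, and by $\lambda'$ the conjugate partition. We will use the following known results.

\begin{enumerate}
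\item[(A)] (Fomin and Lulov~\cite{FL}.) If $\sigma\in S_d$ has cycle type $(m^k)$ and $\chi$ is an irreducible character, then $|\chi(\sigma)|\le m^k\,k!\,\bigl(\chi(1)/d!\bigr)^{1/m}$.
\item[(B)] (Liebeck and Shalev~\cite[Proposition~2.5]{LS}.) For fixed $\varepsilon>0$ and $k\ge1$, the sum of $\chi_\lambda(1)^{-\varepsilon}$ over the partitions $\lambda$ of $d$ with $\lambda_1,\lambda'_1\le d-k$ is $O(d^{-k\varepsilon})$, with a constant depending on $\varepsilon$ and $k$.
\item[(C)] (Belolipetsky, Gelander, Lubotzky and Shalev~\cite[Theorem~1.7]{BGLS}.) There is a constant $A\ge1$ such that every Fuchsian group $\Gamma$ has at most $(Ak)^{k\mu(\Gamma)}$ subgroups of index $k$.
\item[(D)] The group $S_n$ has at most $n^{O(\log n)}$ conjugacy classes of primitive subgroups (Pyber and Shalev~\cite{PS}), and those not containing $A_n$ have order less than $4^n$ (Praeger and Saxl~\cite{PrS}).
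\end{enumerate}

For a Fuchsian group $\Gamma$, let $d!\,T(\Gamma,d)$ be the number of homomorphisms $\Gamma\to S_d$ under which every cycle of every $x_j$ has length $m_j$. Then $\Gamma$ has at most $d\,T(\Gamma,d)$ torsion-free subgroups of index $d$. Clearly $T(\Gamma,d)=0$ unless all the periods divide $d$. If they do, let $C_j$ be the class of cycle type $(m_j^{d/m_j})$. The Frobenius formula then reads
\begin{equation}\label{frob}
T(\Gamma,d)=\sum_\chi\Bigl(\frac{d!}{\chi(1)}\Bigr)^{2h-2}\prod_{j=1}^s\frac{|C_j|\,\chi(C_j)}{\chi(1)},
\end{equation}
where $\chi$ runs over the irreducible characters of $S_d$.

\begin{lemm}\label{upper}
There is a constant $B$ such that $T(\Gamma,d)\le B\,(d!)^{\mu(\Gamma)}$ for all $\Gamma$ and $d$.
\end{lemm}

\begin{proof}
The centraliser of a permutation of cycle type $(m^k)$ has order $m^kk!$, so (A) says that
\[
\frac{|C_j|\,|\chi(C_j)|}{\chi(1)}\le\Bigl(\frac{d!}{\chi(1)}\Bigr)^{1-1/m_j}.
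\]
By~\eqref{frob} we get $T(\Gamma,d)\le(d!)^{\mu(\Gamma)}\sum_\chi\chi(1)^{-1/42}$. This sum is bounded, by (B) with $k=1$.
\end{proof}

Put
\[
W=\frac{n!}{a^p\,b^q\,c^r\,p!\,q!\,r!}.
\]
The inequalities $(k/e)^k\le k!\le3\sqrt k\,(k/e)^k$ give
\begin{equation}\label{stirling}
a^p\,p!\le3\sqrt n\,(n!)^{1/a},
\end{equation}
and similarly for $b$ and $c$. Therefore
\begin{equation}\label{lower}
(n!)^\mu\le27\,n^{3/2}\,W .
\end{equation}

\begin{lemm}\label{mass}
The sum of $1/|\Aut(\D)|$ over the dessins $\D$ with passport $\Pi$ is equal to $\bigl(2+O(n^{-1/42})\bigr)W$.
\end{lemm}

\begin{proof}
Let $C_a$, $C_b$ and $C_c$ be the three classes of $S_n$ given by $\Pi$. By~\eqref{frob},
\[
T(\Delta,n)=W\sum_\lambda\frac{\chi_\lambda(C_a)\chi_\lambda(C_b)\chi_\lambda(C_c)}{\chi_\lambda(1)} .
\]
The trivial and sign characters each contribute $1$ to the sum, since $3n-p-q-r$ is even.

Suppose that $\lambda_1=n-k$ with $1\le k<84$. For large $n$, the value $\chi_\lambda(\sigma)$ is a polynomial in the numbers $X_i$ of $i$-cycles of $\sigma$, and this polynomial depends only on $(\lambda_2,\lambda_3,\dots)$. It has degree $k$ when $X_i$ is given weight $i$; see~\cite[I.7, Example~14]{Mac}. On $C_a$ we have $X_a\le n$ and all the other $X_i$ vanish, so $\chi_\lambda(C_a)=O(n^{k/a})$. The same holds for $b$ and $c$, while $\chi_\lambda(1)$ grows like $n^k$ by the hook formula. The term indexed by $\lambda$ is thus $O(n^{-k\mu})=O(n^{-1/42})$, and so is the term indexed by $\lambda'$. The number of such partitions is bounded.

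The remaining partitions satisfy $\lambda_1,\lambda_1'\le n-84$. By (A) and~\eqref{stirling} each of their terms is at most $27n^{3/2}\chi_\lambda(1)^{-1/42}$ in absolute value, so by (B) together they contribute $O(n^{-1/2})$. Hence $T(\Delta,n)=\bigl(2+O(n^{-1/42})\bigr)W$.

The sum in the statement is the contribution of the transitive actions to $T(\Delta,n)$. An intransitive action has an orbit of some size $k\le n/2$. This orbit corresponds to a surface subgroup of $\Delta$, so $\mu k=2j$ for an integer $j\ge1$, and $k\le84j$. By Lemma~\ref{upper}, the intransitive actions contribute at most
\[
\sum_kT(\Delta,k)\,T(\Delta,n-k)\le B^2(n!)^\mu\sum_k\binom nk^{-\mu},
\]
where $k$ runs over these values. Now
\[
\binom nk^{-\mu}\le\Bigl(\frac kn\Bigr)^{2j}\le\Bigl(\frac{84j}n\Bigr)^2\,4^{1-j},
\]
so the last sum is $O(n^{-2})$. By~\eqref{lower} the intransitive contribution is $O(n^{-1/2})\,W$.
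\end{proof}

\begin{lemm}\label{small}
The number of dessins with passport $\Pi$ whose monodromy group does not contain $A_n$ is $O\bigl(n^{7/2}\,2^{-g/4}\bigr)W$.
\end{lemm}

\begin{proof}
We may assume that $n$ is large. If the monodromy group is imprimitive, then the corresponding subgroup $K$ lies in a subgroup $\Gamma$ with $[\Delta:\Gamma]=k$ and $[\Gamma:K]=d$, where $kd=n$ and $k,d\ge2$. By (C) and Lemma~\ref{upper}, the number of such $K$ for given $k$ and $d$ is at most
\[
(Ak)^{k\mu}\cdot Bd\,(d!)^{k\mu}=Bd\,\bigl((Ak)^k(d!)^k\bigr)^\mu .
\]
The number $n!/(d!)^k$ counts the words in $k$ letters which use each letter $d$ times. These include the concatenations of $d$ permutations of the letters, so $n!/(d!)^k\ge(k!)^d$. Since $k^k\le3^kk!$, it follows that
\[
\frac{(Ak)^k(d!)^k}{n!}\le\frac{(3A)^k}{(k!)^{d-1}} .
\]
Now $(k!)^{1/k}$ is at least $\sqrt2$ and tends to infinity with $k$. So once $n=kd$ is large enough we have $(3A)^k\le(k!)^{(d-1)/2}$, and the right-hand side is at most
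\[
(k!)^{-(d-1)/2}\le2^{-k(d-1)/4}\le2^{-n/8}.
\]
Summing over $d$, we find at most $Bn^2\,2^{-(g-1)/4}(n!)^\mu$ dessins with imprimitive monodromy group.

A subgroup $M$ of $S_n$ is the monodromy group of at most $|M|^2$ dessins. By (D), at most $17^n$ dessins therefore have a primitive monodromy group not containing $A_n$. For large $n$ this is less than $2^{-g}(n!)^\mu$, since $\mu\ge1/42$. The lemma now follows from~\eqref{lower}.
\end{proof}

A dessin whose monodromy group contains $A_n$, with $n\ge4$, is asymmetric. So the number of dessins with passport $\Pi$ differs from the sum in Lemma~\ref{mass} by at most the number in Lemma~\ref{small}. This gives the asymptotic formula in part (1) of Theorem~\ref{count}. The lower bound follows from~\eqref{lower}, since $(n!)^\mu\ge(n/e)^{2g-2}$ and $2g<n<84g$. Part (3) follows from part (1) and Lemma~\ref{small}.

It remains to prove part (2). A dessin with an automorphism of prime order $\ell$ comes from a smooth character of a subgroup $\Gamma$ of index $n/\ell$ and signature $(h;\ell^s)$. We have $\mu(\Gamma)=(2g-2)/\ell\le g-1$, so by (C) there are at most $(An)^{g-1}$ choices for $\Gamma$. From $\mu(\Gamma)\ge2h-2+s/2$ we get $2h+s\le2\mu(\Gamma)+4$. As $\ell^{1/\ell}\le2$, the number of homomorphisms $\Gamma\to\F_\ell$ is at most
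\[
\ell^{2h+s}\le\ell^{4}\,\ell^{4g/\ell}\le n^4\,2^{4g}.
\]
There are fewer than $n$ choices for $\ell$, and $n<84g$, so the total is at most $(Cg)^g$ for a suitable constant $C$. This completes the proof of Theorem~\ref{count}.

\begin{rema}
In terms of groups, part (3) strengthens Theorem~\ref{eek} for triangle groups. Apart from finitely many pairs $(\Delta,n)$, a hyperbolic triangle group $\Delta$ has a torsion-free \emph{maximal} subgroup of every admissible index $n$.
\end{rema}

\begin{rema}
Theorem~\ref{main} and Corollary~\ref{finite} show that asymmetric and intermediate dessins coexist in every uniform passport of genus $g\ge2$, except for the passports $(\ell^m;\ell^m;\ell m)$ with $\ell$ prime and $m<\ell$, and finitely many others. By~\cite{O3} these others all have $p,q,r\ge2$, and by~\cite{O2} they include $(8^2;2^8;4^4)$. It remains an open problem to list them.
\end{rema}

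\end{document}
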